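\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,microtype}
\usepackage[margin=25mm]{geometry}
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem}
\setlist{itemsep=3pt,topsep=5pt}
\newcommand{\N}{\mathbb N}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cf}{\operatorname{cf}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\title{Condensations onto $G_\delta$ Subsets of Cubes\\ of Arbitrary Weight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\'Sliwa proved that $\N^{\omega_1}$ admits a continuous bijection onto each nonempty $G_\delta$-subset of $2^{\omega_1}$ and asked which other cardinals have this property. We show in ZFC that an uncountable cardinal $\kappa$ has it if and only if, for every infinite $\mu\le\kappa$, the product $\N^\mu$ contains a closed discrete set of cardinality $\mu$. This includes $\aleph_2$ and all uncountable cardinals below the first weakly inaccessible one. Under GCH it includes exactly those below the first weakly compact cardinal. More precisely, for every uncountable $\kappa$ we determine which $G_\delta$-subsets of a product of $\kappa$ nontrivial Polish spaces are continuous bijective images of $\N^\kappa$: they are exactly the ones that are continuous images, and these are recognized by an explicit set of cardinals. The same holds for Borel sets that are unions of $G_\delta$-sets. The main tool is a criterion of Cantor--Bernstein type for condensations of $\N^\kappa$ onto arbitrary Hausdorff spaces.
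\end{abstract}

\section{Introduction}

A continuous bijection is called a \emph{condensation}. Sierpi\'nski \cite{Sierpinski} described the sets of reals onto which the Baire space $\N^\omega$ condenses. His description is valid in every Polish space: the targets are the nonempty Borel sets without nonempty countable relatively open subsets; see \cite[Theorem 7]{MS} and \cite[Theorem 15.1]{Kechris}.

\'Sliwa \cite{Sliwa} recently took up the corresponding question for uncountable powers of $\N$. He proved that $\N^{\omega_1}$ condenses onto every nonempty $G_\delta$-subset of $2^{\omega_1}$, and asked for which uncountable $\kappa$ the same is true of $\N^\kappa$ and $2^\kappa$. His recursion needs all proper initial subproducts to be metrizable. For larger $\kappa$ it covers the targets that depend on at most $\aleph_1$ coordinates, and it leaves open even the case of the punctured cube $2^{\omega_2}\setminus\{0\}$.

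There is a set-theoretic obstruction. Let
\[
 \M=\{\mu\ge\aleph_0:\N^\mu\text{ has a closed discrete subset of cardinality }\mu\}.
\]
This class of cardinals goes back to Mycielski \cite{Mycielski} and Mr\'owka \cite{Mrowka}; see also Lipparini \cite{Lipparini}. It contains all infinite cardinals below the first weakly inaccessible cardinal, and no weakly compact cardinal. By \cite[Proposition 8.3]{Sliwa}, there is a continuous surjection $\N^\kappa\to2^\kappa\setminus\{0\}$ exactly when $\kappa\in\M$. We shall see that obstructions of this kind are the only ones.

All results are proved in ZFC unless stated otherwise. The spaces $\N$ and $2=\{0,1\}$ are discrete, and products carry the Tychonoff topology. In a product $X=\prod_{i<\kappa}X_i$, we write $\pi_A$ for the projection $x\mapsto x\res A$, and $[s]=\{x\in X:s\subseteq x\}$ for the cylinder given by a partial function $s$ with $s(i)\in X_i$. If the factors are discrete and $s$ is finite, the cylinder is \emph{basic}. For $B\subseteq X$ and $x\in X\setminus B$, put
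\[
 c_B(x)=\min\{|A|:A\subseteq\kappa,\ [x\res A]\cap B=\varnothing\}.
\]
This is the number of coordinates needed to see that $x\notin B$. Let $\Lambda(B)$ be the set of uncountable values of $c_B$.

We call a subset $B$ of a space \emph{Souslin} if
\begin{equation}\label{eq:souslin}
 B=\{x:(\mathbf 1_{U_n}(x))_{n<\omega}\in H\}
\end{equation}
for some open sets $U_n$ and some analytic $H\subseteq2^\omega$. Every Borel set is Souslin. A set is \emph{admissible} if it is Souslin and is a union of any number of $G_\delta$-sets. Open sets are admissible, and admissibility is preserved by countable unions, countable intersections and continuous preimages. In particular, $G_\delta$-sets and their countable unions are admissible.

\begin{theorem}\label{thm:main}
Let $\kappa$ be uncountable, let $X$ be a product of $\kappa$ Polish spaces with at least two points each, and let $B\subseteq X$ be nonempty and admissible. The following are equivalent:
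\begin{enumerate}
\item There is a condensation $\N^\kappa\to B$.
\item There is a continuous surjection $\N^I\to B$ for some set $I$.
\item $\Lambda(B)\subseteq\M$.
\end{enumerate}
\end{theorem}

The next corollary answers the problem in the introduction of \cite{Sliwa} and all three problems in Section~9 of that paper.

\begin{corollary}\label{cor:range}
Let $\kappa$ be uncountable. Then $\N^\kappa$ condenses onto $2^\kappa\setminus\{0\}$ if and only if $\kappa\in\M$. Moreover, the following are equivalent:
\begin{enumerate}
\item $\N^\kappa$ condenses onto every nonempty $G_\delta$-subset of $2^\kappa$.
\item $\N^\kappa$ condenses onto every nonempty open subset of $2^\kappa$.
\item Every infinite cardinal $\mu\le\kappa$ belongs to $\M$.
\end{enumerate}
\end{corollary}

Condition (3) holds for $\aleph_2$, $\aleph_\omega$, $\aleph_{\omega_1}$, and more generally below the first weakly inaccessible cardinal with the tree property. It fails from the first weakly compact cardinal on. Under GCH these two bounds coincide (Section~\ref{sec:cardinals}).

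Bijectivity comes from a general criterion. A \emph{transversal} for a map $h:X\to Y$ is a set that $h$ maps bijectively onto $Y$. A map on $\N^\kappa$ is \emph{$\kappa$-nonconstant} if it is constant on no cylinder $[s]$ with $|\dom s|<\kappa$. The \emph{$\kappa$-Borel} sets of a space form the smallest family that contains the open sets and is closed under complements and unions of at most $\kappa$ sets.

\begin{theorem}\label{thm:criterion}
Let $\kappa\in\M$ be uncountable and let $Y$ be a Hausdorff space. There is a condensation $\N^\kappa\to Y$ if and only if some continuous $\kappa$-nonconstant map $\N^\kappa\to Y$ has a $\kappa$-Borel transversal.
\end{theorem}

The proof of Theorem~\ref{thm:main} proceeds as follows. In Section~\ref{sec:reflection} we find blocks of coordinates on which a point close to $B$ can be overwritten so that it lands in $B$. In Section~\ref{sec:surjection} we express membership in $B$ by clopen tests and attach one block to each test. This gives a surjection with a transversal. In Section~\ref{sec:bijection} we perturb such a surjection to make it injective off a closed set, which must then be mapped bijectively onto the remaining points. The closed set and the remaining points depend on each other, and a recursion of length $\omega$ resolves this dependence.

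\paragraph{Relation to earlier arguments.} Section~\ref{sec:reflection} extends the countable reflection of \cite[Lemmas 3.1 and 3.4]{Sliwa} to all cardinals, and the use of disjoint fresh blocks comes from \cite[Section 4]{Sliwa}. The implication (2)$\Rightarrow$(3) of Theorem~\ref{thm:main} develops the unit-vector argument of \cite[Proposition 8.3]{Sliwa}. For open sets, the approximations in Section~\ref{sec:reflection} at successor cardinals are the complements of the $\lambda$-interiors used by Shchepin and Valov \cite{SV}. We do not use the main theorem of \cite{Sliwa} or its fibre recursion.

\section{Elementary constructions}

The first lemma is due in substance to Mycielski \cite{Mycielski}. We recall the proof, following \cite[Lemma 8.4 and Corollary 8.5]{Sliwa}.

\begin{lemma}\label{lem:M}
The class $\M$ contains $\aleph_0$ and is closed under cardinal successors. A singular cardinal that is a supremum of smaller members of $\M$ belongs to $\M$.
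\end{lemma}
\begin{proof}
Clearly $\aleph_0\in\M$. Let $\mu\in\M$ and give $2\times\mu$ the discrete topology. Then $(2\times\mu)^{\mu^+}$ embeds as a closed subspace of $\N^{\mu^+}$. Choose injections $j_\beta:\beta+1\to\mu$ for $\beta<\mu^+$. Put $x_\beta(\alpha)=(0,j_\beta(\alpha))$ for $\alpha<\beta$, and $x_\beta(\alpha)=(1,j_\alpha(\beta))$ for $\alpha\ge\beta$. These points are distinct. At a given coordinate, each value $(1,\xi)$ is taken by at most one of them. An accumulation point would therefore take values in $\{0\}\times\mu$, and its two-coordinate neighborhoods show that it would be injective on $\mu^+$. This is impossible, so $\mu^+\in\M$.

If $\lambda$ is a singular supremum of smaller members of $\M$, then $\N^\lambda$ has closed discrete subsets of all cardinalities below $\lambda$. Choose such sets $\{d_i:i<\cf\lambda\}$, enumerated injectively, and $E_i$ for $i<\cf\lambda$, with $\sup_i|E_i|=\lambda$. Then $\bigcup_i\{d_i\}\times E_i$ is a closed discrete subset of $\N^\lambda\times\N^\lambda$ of cardinality $\lambda$.
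\end{proof}

Next we adapt the classical representation of Borel sets as injective images of closed sets. L\"ucke and Schlicht \cite{LS} give the analogue for generalized Baire spaces with the bounded topology.

\begin{lemma}\label{lem:witness}
Let $\mu\in\M$, let $X$ be a product of at most $\mu$ countable discrete spaces, and let $S\subseteq X$ be $\mu$-Borel. There is a closed set $F\subseteq X\times\N^\mu$ whose section over $x$ is a singleton if $x\in S$ and is empty otherwise.
\end{lemma}
\begin{proof}
Say that such an $F$ represents $S$. A closed set is represented by its product with a singleton. Suppose that $F_i$ represents $S_i$ for $i<\gamma$, where $0<\gamma\le\mu$. Identifying $(\N^\mu)^\gamma$ with $\N^\mu$, we see that
\[
 \{(x,(w_i)_{i<\gamma}):(x,w_i)\in F_i\text{ for all }i<\gamma\}
\]
represents $\bigcap_iS_i$. Let $(d_i)_{i<\mu}$ enumerate injectively a closed discrete subset of $\N^\mu$. The set $\{(x,d_i,w):i<\gamma,\ (x,w)\in F_i\}$ is closed, and it represents $\bigcup_iS_i$ if the $S_i$ are pairwise disjoint.

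Consider the family of sets that are representable and have a representable complement. It contains the clopen sets. It is closed under unions of at most $\mu$ sets, since $\bigcup_iS_i$ is the disjoint union of the sets $S_i\cap\bigcap_{j<i}(X\setminus S_j)$. Every open set is a union of at most $\mu$ clopen sets, so the family contains all $\mu$-Borel sets.
\end{proof}

Analytic subsets of Polish spaces are unions of $\aleph_1$ Borel sets \cite[Theorem 25.16]{Kechris}. Hence Souslin sets and their complements are $\aleph_1$-Borel in any space.

Let $\langle\cdot,\cdot\rangle$ be the G\"odel pairing of ordinals. It is injective and maps $\mu\times\mu$ into $\mu$ for every infinite cardinal $\mu$.

\begin{lemma}\label{lem:regressive}
Let $\Lambda$ be a set of uncountable cardinals such that $\sup(\Lambda\cap\theta)<\theta$ for every regular uncountable $\theta$. There is an injective ordinal-valued function $f$ on $\Lambda$ with $f(\mu)<\mu$ for all $\mu\in\Lambda$.
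\end{lemma}
\begin{proof}
We use induction on $\lambda=\sup\Lambda$, the empty case being trivial. It suffices to cover $\Lambda$ by subsets $\Lambda_i$, indexed by ordinals, such that each $\Lambda_i$ carries a function $f_i$ as in the statement and all members of $\Lambda_i$ exceed $i$. Indeed, we can then put $f(\mu)=\langle i,f_i(\mu)\rangle$, where $i$ is least with $\mu\in\Lambda_i$.

Take $\Lambda_0=\Lambda\cap\{\lambda\}$. If $\sup(\Lambda\cap\lambda)<\lambda$, take $\Lambda_1=\Lambda\cap\lambda$. Otherwise $\lambda$ is singular. Put $\delta=\cf\lambda$, choose a cofinal sequence $(\lambda_i)_{2\le i<\delta}$ in $\lambda$, and take
\[
 \Lambda_1=\{\mu\in\Lambda:\mu\le\delta\},\qquad
 \Lambda_i=\{\mu\in\Lambda:\delta<\mu\le\lambda_i\}\quad(2\le i<\delta).
\]
In both cases the induction hypothesis applies to $\Lambda_i$ for $i\ge1$.
\end{proof}

\section{Reflection at regular cardinals}\label{sec:reflection}

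In this section $\theta$ is a regular uncountable cardinal, and a set is \emph{small} if its cardinality is less than $\theta$. The cardinal $\kappa$ need not be regular, and $\theta>\kappa$ is allowed.

\begin{lemma}\label{lem:reflection}
Suppose that to each $j$ in some index set we assign a finite set $D_j\subseteq\kappa$ and a family $\T_j$ of finite subsets of $\kappa$. Assume that each finite set equals $D_j$ for only countably many $j$. Then there is a small $M\subseteq\kappa$ with the following property.

Call $j$ \emph{active} if $D_j\subseteq M$ and some member of $\T_j$ is disjoint from $M$. The set of active indices is small, and for every small $A\subseteq\kappa$ there are pairwise disjoint sets $T_j\in\T_j$, one for each active $j$, all disjoint from $A\cup M$.
\end{lemma}
\begin{proof}
If some small subset of $\kappa$ meets every member of $\T_j$, let $L_j$ be such a set. Otherwise put $L_j=\varnothing$. Define
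\[
 M_0=\varnothing,\qquad
 M_{n+1}=M_n\cup\bigcup\{L_j:D_j\subseteq M_n\},\qquad
 M=\bigcup_{n<\omega}M_n.
\]
Since $\theta$ is regular and uncountable, these sets are small, and so is $\{j:D_j\subseteq M\}$. If $j$ is active, then $L_j\subseteq M$, so $L_j$ misses a member of $\T_j$. By the choice of $L_j$, every small set misses a member of $\T_j$. We can therefore choose the $T_j$ recursively, each time avoiding $A\cup M$ and the sets already chosen.
\end{proof}

For a subset $B$ of a product $X=\prod_{i<\kappa}X_i$, put
\[
 B_\theta=\{x\in X:[x\res A]\cap B\ne\varnothing
                   \text{ for all small }A\subseteq\kappa\}.
\]
Thus $B_\theta$ consists of $B$ and the points $x\notin B$ with $c_B(x)\ge\theta$.

\begin{proposition}\label{prop:blocks}
Let $X$ be a product of $\kappa$ nonempty countable discrete spaces, and let $B\subseteq X$ be admissible.
\begin{enumerate}
\item There is a small $M\subseteq\kappa$ such that $\pi_M(B)$ is Souslin and $B_\theta=\pi_M^{-1}(\pi_M(B))$.
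\item For every small $A\subseteq\kappa$ there is a partial function $a$, with small domain disjoint from $A$, such that $[a]\cap B_\theta\subseteq B$.
\item $\sup(\Lambda(B)\cap\theta)<\theta$.
\end{enumerate}
\end{proposition}
\begin{proof}
Represent $B$ as in \eqref{eq:souslin}. For $n<\omega$ and a finite partial function $r$, let $D_{n,r}=\dom r$, and let $\T_{n,r}$ consist of the domains of the finite partial functions $t$ with $[r]\cap[t]\subseteq U_n$. Take $M$ from Lemma~\ref{lem:reflection} and put
\[
 U_n^*=\pi_M^{-1}(\pi_M(U_n)),\qquad
 B^*=\{x:(\mathbf 1_{U_n^*}(x))_{n<\omega}\in H\}.
\]
Since $\pi_M$ is open, $B^*$ is the preimage under $\pi_M$ of a Souslin set.

Let $A$ be small. For the active pairs $(n,r)$, choose finite $t_{n,r}$ with $[r]\cap[t_{n,r}]\subseteq U_n$ and with pairwise disjoint domains outside $A\cup M$. Let $a$ be their union; its domain is small. If $x\in[a]\cap U_n^*$, there is a finite $s$ with $[s]\subseteq U_n$ and $r=s\res M\subseteq x$. The domain of $s\setminus r$ shows that $(n,r)$ is active, whence $x\in[r]\cap[t_{n,r}]\subseteq U_n$. Thus $U_n^*$ and $U_n$ have the same trace on $[a]$ for all $n$, and
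\begin{equation}\label{eq:trace}
 [a]\cap B^*=[a]\cap B.
\end{equation}

Let $x\in B^*$ and let $A$ be small. Overwriting $x$ by the corresponding $a$ changes no coordinate in $A\cup M$. By \eqref{eq:trace}, it produces a point of $B\cap[x\res A]$. Hence $B^*\subseteq B_\theta$.

Now let $x\in B$. As $B$ is a union of $G_\delta$-sets, $[x\res A]\subseteq B$ for some countable $A$. Overwriting $x$ by the corresponding $a$ gives a point of $[a]\cap B\subseteq B^*$ that agrees with $x$ on $M$. Hence $x\in B^*$. We obtain
\[
 B_\theta\subseteq\pi_M^{-1}(\pi_M(B))\subseteq B^*\subseteq B_\theta.
\]
This proves (1), and (2) follows from \eqref{eq:trace}. Finally, if $c_B(x)<\theta$, then $x\notin B_\theta$, so $c_B(x)\le|M|$ by (1). This proves (3).
\end{proof}

\section{A surjection with a transversal}\label{sec:surjection}

From now on $\kappa$ is uncountable and $P=\N^\kappa$. For an ordinal $\tau$, put $\theta(\tau)=(|\tau|+\aleph_0)^+$. Note that $\theta(\tau)\le\mu$ for every uncountable cardinal $\mu>\tau$.

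\begin{proposition}\label{prop:surjection}
Let $B\subseteq P$ be nonempty and admissible, with $\Lambda(B)\subseteq\M$. There is a continuous $\kappa$-nonconstant map $P\to B$ with a $\kappa$-Borel transversal.
\end{proposition}
\begin{proof}
Write $\Lambda=\Lambda(B)$ and $W=\prod_{\mu\in\Lambda}\N^\mu$. This is a product of at most $\kappa$ copies of $\N$, and is a singleton if $\Lambda$ is empty.

\medskip\noindent\emph{The tests.}
Let $\mu\in\Lambda$. By Proposition~\ref{prop:blocks}(1), $B_{\mu^+}$ is the preimage of a Souslin, hence $\mu$-Borel, subset of $\N^{M_\mu}$, where $M_\mu\subseteq\kappa$ and $|M_\mu|\le\mu$. Since $\mu\in\M$, Lemma~\ref{lem:witness} represents this subset by a closed set $F_\mu\subseteq\N^{M_\mu}\times\N^\mu$. The latter product has weight $\mu$, so we may write
\[
 \{(x,w)\in P\times W:(x\res M_\mu,w_\mu)\notin F_\mu\}
 =\bigcup_{\xi<\mu}C_{\mu,\xi}
\]
with basic cylinders $C_{\mu,\xi}$ of $P\times W$.

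By Proposition~\ref{prop:blocks}(3), Lemma~\ref{lem:regressive} applies to $\Lambda$ and gives a function $f$. Put $C_\tau=C_{\mu,\xi}$ for $\tau=\langle f(\mu)+1,\xi\rangle$, and note that this $\tau$ is below $\mu$. Put $C_\tau=\varnothing$ for all other $\tau<\kappa$, and let
\[
 F=(P\times W)\setminus\bigcup_{\tau<\kappa}C_\tau.
\]
Then $F$ is closed, and the following hold.
\begin{enumerate}[label=(\alph*)]
\item If $\mu\in\Lambda$, $x\notin B_{\mu^+}$ and $w\in W$, then $(x,w)\in C_\tau$ for some $\tau<\mu$.
\item If $x\in B$, then $(x,w)\in F$ for exactly one $w\in W$.
\item $C_\tau=\varnothing$ for $\kappa$ many $\tau$, including all $\langle0,\xi\rangle$ with $\xi<\kappa$.
\end{enumerate}

\medskip\noindent\emph{The blocks.}
By Proposition~\ref{prop:blocks}(1), $B_{\aleph_1}=V\times\N^{\kappa\setminus M}$ for a countable $M\subseteq\kappa$ and a nonempty Souslin set $V\subseteq\N^M$. Since $\N^M$ is Polish, $V$ is analytic. For each $\tau$ choose a finite $K_\tau\subseteq\kappa$ such that membership of $(x,w)$ in $C_\tau$ depends only on $x\res K_\tau$ and $w$.

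Recursively choose nonempty $J_\tau\subseteq\kappa$ and $a_\tau\in\N^{J_\tau}$, for $\tau<\kappa$, such that $|J_\tau|<\theta(\tau)$ and
\begin{gather}
 J_\tau\cap\Bigl(M\cup\bigcup_{\eta\le\tau}K_\eta
                    \cup\bigcup_{\eta<\tau}J_\eta\Bigr)=\varnothing,
                    \label{eq:fresh}\\
 [a_\tau]\cap B_{\theta(\tau)}\subseteq B.\label{eq:repair}
\end{gather}
The set to be avoided has cardinality at most $|\tau|+\aleph_0$, so Proposition~\ref{prop:blocks}(2) applies. This cardinality is below $\kappa$, so we can make $J_\tau$ nonempty by extending $a_\tau$ to an unused coordinate.

\medskip\noindent\emph{Overwriting.}
Define $\Phi:P\times W\to P$ as follows. The point $y=\Phi(x,w)$ agrees with $x$ outside $\bigcup_\tau J_\tau$, and by recursion on $\tau$ we put
\[
 y\res J_\tau=
 \begin{cases}
 a_\tau,&(y,w)\in C_\tau,\\
 x\res J_\tau,&(y,w)\notin C_\tau.
 \end{cases}
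\]
The test is applied to the output $y$. This is legitimate: by \eqref{eq:fresh}, $K_\tau$ misses $J_\eta$ for every $\eta\ge\tau$, so $y\res K_\tau$ is already defined at stage $\tau$. By induction, $y\res K_\tau$ depends continuously on $(x,w)$, the two cases are clopen, and $y\res J_\tau$ depends continuously on $(x,w)$. Thus $\Phi$ is continuous. Induction on $\tau$ also gives
\begin{equation}\label{eq:identity}
 \Phi(x,w)=x\qquad\text{for }(x,w)\in F.
\end{equation}

We claim that $\Phi(B_{\aleph_1}\times W)\subseteq B$. Suppose that $x\in B_{\aleph_1}$ and $y=\Phi(x,w)\notin B$. Since $y\res M=x\res M$, we have $y\in B_{\aleph_1}$. Hence $\mu=c_B(y)$ is uncountable and belongs to $\Lambda$. Now $y\notin B_{\mu^+}$, so (a) gives $\tau<\mu$ with $(y,w)\in C_\tau$. By construction, $y\in[a_\tau]$. Also $y\in B_{\theta(\tau)}$, because $\theta(\tau)\le\mu$. By \eqref{eq:repair}, $y\in B$, a contradiction.

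The claim, \eqref{eq:identity} and (b) show that $\Phi$ maps $F\cap(B_{\aleph_1}\times W)$ bijectively onto $B$.

\medskip\noindent\emph{The analytic parameter.}
Choose a continuous surjection $v:\N^\omega\to V$. Each fibre is closed and nonempty, so it has a lexicographically least point. These points form the transversal
\[
 S_0=\{t:\text{there is no }t'<_{\mathrm{lex}}t\text{ with }v(t')=v(t)\},
\]
which is coanalytic and hence $\aleph_1$-Borel. Define
\[
 h:\N^\omega\times\N^{\kappa\setminus M}\times W\longrightarrow B,
 \qquad h(t,z,w)=\Phi(v(t)\cup z,w).
\]
The domain is $P$ after reindexing. The map is continuous, and
\[
 \{(t,z,w):t\in S_0,\ (v(t)\cup z,w)\in F\}
\]
is a $\kappa$-Borel transversal. If $C_\tau=\varnothing$, then $h(t,z,w)\res J_\tau=z\res J_\tau$ for all inputs. By (c), the map copies $\kappa$ of its input coordinates, so it is $\kappa$-nonconstant.
\end{proof}

\section{From surjections to condensations}\label{sec:bijection}

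In the next two lemmas, $Y$ is a Hausdorff space and $h:P\to Y$ is continuous and $\kappa$-nonconstant.

\begin{lemma}\label{lem:separation}
There are pairwise disjoint sets $J_\tau\subseteq\kappa$, functions $a_\tau,b_\tau\in\N^{J_\tau}$ and $\kappa$-Borel sets $E_\tau\subseteq Y$, for $\tau<\kappa$, such that
\[
 h([a_\tau])\subseteq E_\tau,\qquad h([b_\tau])\cap E_\tau=\varnothing.
\]
\end{lemma}
\begin{proof}
We proceed by recursion, keeping $|J_\tau|<\theta(\tau)$. Fix $\tau$, and put $\theta=\theta(\tau)\le\kappa$ and $A=\bigcup_{\eta<\tau}J_\eta$. Then $|A|<\theta$.

For finite partial functions $r,r'$, let $D_{r,r'}=\dom r\cup\dom r'$. Let $\T_{r,r'}$ consist of the sets $\dom t\cup\dom t'$, where $t,t'$ are finite partial functions such that $h([r]\cap[t])$ and $h([r']\cap[t'])$ lie in disjoint open sets. Take $M$ from Lemma~\ref{lem:reflection}. For each active pair $(r,r')$, choose finite $t_{r,r'},t'_{r,r'}$ and disjoint open sets $V_{r,r'},V'_{r,r'}$ with
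\begin{equation}\label{eq:pair}
 h([r]\cap[t_{r,r'}])\subseteq V_{r,r'},\qquad
 h([r']\cap[t'_{r,r'}])\subseteq V'_{r,r'}.
\end{equation}
By the lemma, we can make the sets $\dom t_{r,r'}\cup\dom t'_{r,r'}$ pairwise disjoint and disjoint from $A\cup M$. Their union $J_\tau$ has cardinality less than $\theta$. Let $a_\tau\in\N^{J_\tau}$ extend all the $t_{r,r'}$, and let $b_\tau\in\N^{J_\tau}$ extend all the $t'_{r,r'}$. Put
\[
 E_\tau=\bigcup_{r:\ (r,r)\text{ active}}\ \
        \bigcap_{r':\ (r,r')\text{ active}}V_{r,r'}.
\]
This set is $\kappa$-Borel.

Let $x\in[a_\tau]$. Since $|M|<\kappa$, there are $x_0,x_1\in[x\res M]$ with $h(x_0)\ne h(x_1)$. For some finite $D$, the sets $h([x_0\res D])$ and $h([x_1\res D])$ lie in disjoint open sets. Put $r=x\res(D\cap M)$. Then $D\setminus M\in\T_{r,r}$, so $(r,r)$ is active. By \eqref{eq:pair}, $h(x)\in V_{r,r'}$ whenever $(r,r')$ is active. Hence $h(x)\in E_\tau$.

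Let $x\in[b_\tau]$, and suppose that $h(x)$ lies in the term of $E_\tau$ indexed by $r$. In particular, $h(x)\in V_{r,r}$. Choose a finite $s\subseteq x$ with $h([s])\subseteq V_{r,r}$, and put $r'=s\res M$. We have
\[
 h([r]\cap[t'_{r,r}])\subseteq V'_{r,r},\qquad
 h([r']\cap[s\setminus r'])\subseteq V_{r,r}.
\]
The domains of $t'_{r,r}$ and $s\setminus r'$ miss $M$, so $(r,r')$ is active. Our supposition gives $h(x)\in V_{r,r'}$, whereas \eqref{eq:pair} gives $h(x)\in V'_{r,r'}$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:perturbation}
Let $Q=\prod_{i<\kappa}Q_i$ be a product of nonempty countable discrete spaces, let $\Omega\subseteq Q$ be open, and let $p:Q\to P$ be continuous. There are a continuous map $G:Q\to Y$ and a map $d:Y\to Q$ such that:
\begin{enumerate}
\item $G(z)=h(p(z))$ for $z\notin\Omega$;
\item $d(G(z))=z$ for $z\in\Omega$;
\item $\{y:d(y)(i)=n\}$ is $\kappa$-Borel for all $i<\kappa$ and $n\in Q_i$.
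\end{enumerate}
\end{lemma}
\begin{proof}
List all ordered pairs of disjoint basic cylinders contained in $\Omega$ as $(C_\tau,D_\tau)_{\tau<\gamma}$, where $\gamma\le\kappa$. Take the objects given by Lemma~\ref{lem:separation}. Let $\widetilde p(z)$ agree with $p(z)$ outside $\bigcup_{\tau<\gamma}J_\tau$, and put
\[
 \widetilde p(z)\res J_\tau=
 \begin{cases}
 a_\tau,&z\in C_\tau,\\
 b_\tau,&z\in D_\tau,\\
 p(z)\res J_\tau,&\text{otherwise}.
 \end{cases}
\]
The blocks are disjoint and the cases are clopen, so $G=h\circ\widetilde p$ is continuous. It satisfies (1). Moreover, $G(C_\tau)\subseteq E_\tau$ and $G(D_\tau)\cap E_\tau=\varnothing$.

For a basic cylinder $C\subseteq\Omega$, put $E(C)=\bigcap\{E_\tau:C_\tau=C\}$, an empty intersection being $Y$. Every point of $\Omega\setminus C$ lies in $D_\tau$ for some $\tau$ with $C_\tau=C$. Thus, for $z\in\Omega$, we have $G(z)\in E(C)$ if and only if $z\in C$.

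Let $Y_{i,n}$ be the union of the sets $E(C)$ over all basic cylinders $C\subseteq\{z\in\Omega:z(i)=n\}$. It is $\kappa$-Borel, and for $z\in\Omega$ we have $G(z)\in Y_{i,n}$ if and only if $z(i)=n$. Well-order each $Q_i$. Let $d(y)(i)$ be the least $n$ with $y\in Y_{i,n}$, or the least element of $Q_i$ if there is no such $n$. Then (2) and (3) hold.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
A condensation is $\kappa$-nonconstant, and its whole domain is a transversal. Conversely, let $h:P\to Y$ be continuous and $\kappa$-nonconstant, with a $\kappa$-Borel transversal $S$.

\medskip\noindent\emph{Preparation.}
Put $Z=(2^\kappa)^\omega$. Since $\N\times2\cong\N$, we can fix a homeomorphism
\begin{equation}\label{eq:splitting}
 P\longrightarrow P\times P\times Z\times P,\qquad
 x\longmapsto(p(x),\sigma(x),u(x),w(x)).
\end{equation}
Write $u(x)=(u_n(x))_{n<\omega}$, where $u_n(x)\in2^\kappa$. Apply Lemma~\ref{lem:perturbation} to $Q=P\times Z$, the open set $\Omega=P\times(Z\setminus\{0\})$ and the map $(x,z)\mapsto p(x)$. Let $e:Y\to P$ be the first component of the resulting map $d$. Then
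\begin{equation}\label{eq:G}
 G(x,0)=h(p(x)),\qquad e(G(x,z))=x\quad\text{for }z\ne0.
\end{equation}

Let $R$ be the set of triples $(s,t,z)\in P\times P\times Z$ such that
\[
 s\in S,\qquad t=e(h(s)),\qquad
 \bigl(z=0\ \text{ or }\ G(t,z)\ne h(s)\bigr).
\]
The second condition says that for every $i<\kappa$ there is an $n$ with $t(i)=n$ and $e(h(s))(i)=n$. It is $\kappa$-Borel by Lemma~\ref{lem:perturbation}(3). The third defines the union of a closed set and an open set, since $Y$ is Hausdorff. So $R$ is $\kappa$-Borel. As $\kappa\in\M$, Lemma~\ref{lem:witness} and \eqref{eq:splitting} give a closed set $F\subseteq P$ such that
\begin{equation}\label{eq:F-R}
 x\longmapsto(p(x),\sigma(x),u(x))
 \quad\text{maps $F$ bijectively onto $R$.}
\end{equation}

\medskip\noindent\emph{The map.}
The set $P\setminus F$ is the union of a family of clopen sets indexed by $\kappa$. Their indicator functions form a continuous map $\varphi_0:P\to2^\kappa$ with $\varphi_0^{-1}(0)=F$. Define continuous maps $\varphi_n:P\to2^\kappa$ recursively by
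\[
 \varphi_{n+1}(x)=u_n(x)+\varphi_n(\sigma(x)),
\]
with coordinatewise addition modulo $2$. The continuous map $\varphi=(\varphi_n)_{n<\omega}:P\to Z$ satisfies
\begin{equation}\label{eq:zero}
 \varphi(x)=0\quad\Longleftrightarrow\quad
 x\in F\ \text{ and }\ u(x)=\varphi(\sigma(x)).
\end{equation}
Put $g(x)=G(x,\varphi(x))$. This is a continuous map $P\to Y$.

\medskip\noindent\emph{The fibres.}
Fix $y\in Y$. Let $s$ be the point of $S$ with $h(s)=y$, and put $t=e(y)$ and $z=\varphi(t)$. We count the solutions of $g(x)=y$ in two classes.

If $x$ is a solution with $\varphi(x)\ne0$, then $x=e(y)=t$ by \eqref{eq:G}. The point $t$ is such a solution exactly when $z\ne0$ and $G(t,z)=y$, that is, when $(s,t,z)\notin R$. So this class has one member if $(s,t,z)\notin R$ and is empty otherwise.

If $x$ is a solution with $\varphi(x)=0$, then $x\in F$ and $h(p(x))=y$. By \eqref{eq:F-R} and the definition of $R$, we get $p(x)=s$ and $\sigma(x)=t$. By \eqref{eq:zero}, $u(x)=z$. Conversely, if $x\in F$ and $(p(x),\sigma(x),u(x))=(s,t,z)$, then $\varphi(x)=0$ by \eqref{eq:zero}, and $g(x)=h(s)=y$. By \eqref{eq:F-R}, this class has one member if $(s,t,z)\in R$ and is empty otherwise.

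Hence $y$ has exactly one preimage, and $g$ is a condensation.
\end{proof}

\section{Completion and first consequences}

We use the classical fact that a continuous map from a product of separable spaces to a metrizable space depends on countably many coordinates; see \cite[Problem 2.7.12]{Engelking}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (1) implies (2).

\medskip\noindent\emph{(2) implies (3).}
Let $\mu=c_B(x)$ be uncountable, and choose $A$ of cardinality $\mu$ with $x\res A\notin\pi_A(B)$. We find points $y_\xi\in B$ and pairwise disjoint countable sets $C_\xi\subseteq\kappa$, for $\xi<\mu$, such that $y_\xi$ agrees with $x$ outside $C_\xi$. At stage $\xi$, the set $E=\bigcup_{\eta<\xi}C_\eta$ has cardinality less than $\mu$, so some $y\in B$ agrees with $x$ on $E$. Choose a countable $C$ with $[y\res C]\subseteq B$. Let $y_\xi$ agree with $y$ on $C$ and with $x$ elsewhere, and put $C_\xi=C\setminus E$.

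Each point of $\pi_A(B)$ lies in an open set $\{z:z(i)\ne x(i)\}$ with $i\in A$. This set contains $y_\xi\res A$ for at most one $\xi$. If $h:\N^I\to B$ is a continuous surjection, then $\pi_A\circ h$ depends on at most $\mu$ coordinates, and so yields a continuous surjection $\N^\mu\to\pi_A(B)$. Choose a preimage $d_\xi\in\N^\mu$ of each $y_\xi\res A$. Every point of $\N^\mu$ has a neighborhood containing $d_\xi$ for at most one $\xi$. Thus $\mu\in\M$.

\medskip\noindent\emph{(3) implies (1).}
Partition $\kappa$ into countably infinite blocks. For each block $L$, the product $\prod_{i\in L}X_i$ is a nonempty Polish space without isolated points. By the classical theorem quoted in the introduction, $\N^L$ condenses onto it. The product of these maps is a condensation $q:P\to X$, and $q([x\res A])=[q(x)\res A]$ whenever $A$ is a union of blocks. Any set $A$ of coordinates is contained in such a union of cardinality at most $|A|+\aleph_0$. Hence the admissible set $q^{-1}(B)$ satisfies $\Lambda(q^{-1}(B))=\Lambda(B)$. We may therefore assume that $X=P$.

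Put $\lambda=\sup(\Lambda(B)\cup\{\aleph_1\})\le\kappa$. If this supremum is not attained, then $\lambda$ is singular by Proposition~\ref{prop:blocks}(3). In either case, (3) and Lemma~\ref{lem:M} give $\lambda\in\M$. All values of $c_B$ are at most $\lambda$, so $B=B_{\lambda^+}$. By Proposition~\ref{prop:blocks}(1), after enlarging the coordinate set if necessary,
\[
 B=B'\times\N^{\kappa\setminus A},\qquad B'\subseteq\N^A,\quad |A|=\lambda.
\]
The set $B'$ is admissible, being a section of $B$, and $\Lambda(B')=\Lambda(B)$. Proposition~\ref{prop:surjection} and Theorem~\ref{thm:criterion}, both applied at $\lambda$, give a condensation $\N^A\to B'$. Take its product with the identity of $\N^{\kappa\setminus A}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:range}]
For uncountable $\mu\le\kappa$, the open set $B=\{x\in2^\kappa:x\res\mu\ne0\}$ satisfies $\Lambda(B)=\{\mu\}$. By Theorem~\ref{thm:main}, $\N^\kappa$ condenses onto it if and only if $\mu\in\M$. This proves the first assertion and (2)$\Rightarrow$(3). The theorem also gives (3)$\Rightarrow$(1), and (1)$\Rightarrow$(2) is trivial.
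\end{proof}

\begin{corollary}\label{cor:hereditary}
Let $\kappa$ be uncountable, and suppose that all infinite cardinals $\mu\le\kappa$ belong to $\M$. If $\N^\kappa$ condenses onto a space $Y$, then it condenses onto every nonempty admissible subset of $Y$. This applies to $Y=[0,1]^\kappa$ and $Y=\mathbb R^\kappa$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main} to the preimage of the subset. The two products are themselves covered by that theorem.
\end{proof}

\begin{corollary}
Let $\kappa$ be any uncountable cardinal and let $V\subseteq2^\omega$ be nonempty. Then $\N^\kappa$ condenses onto $V\times2^\kappa$ if and only if $V$ is analytic.
\end{corollary}
\begin{proof}
If $V$ is analytic, then $V\times2^\kappa$ is admissible and $\Lambda(V\times2^\kappa)=\varnothing$. Conversely, a continuous surjection $\N^\kappa\to V$ depends on countably many coordinates, so its image is analytic.
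\end{proof}

\section{A corollary for dyadic compacta}

Theorem~\ref{thm:criterion} also reaches targets that are not given as subsets of a product. A \emph{dyadic compactum} is a Hausdorff continuous image of a Cantor cube. By theorems of Esenin-Vol'pin and Shanin, the weight of an infinite dyadic compactum is the supremum of the characters of its points, and a dyadic compactum of infinite weight $\kappa$ is a continuous image of $2^\kappa$; see \cite[Problem 3.12.12]{Engelking}.

\begin{corollary}\label{cor:dyadic}
Let $\kappa$ be regular and uncountable, and suppose that all infinite cardinals $\mu\le\kappa$ belong to $\M$. Then $\N^\kappa$ condenses onto a dyadic compactum $K$ if and only if every point of $K$ has character $\kappa$.
\end{corollary}
\begin{proof}
A compact Hausdorff continuous image of $P$ has network weight, and hence weight, at most $\kappa$. No singleton of $P$ is an intersection of fewer than $\kappa$ open sets. This proves necessity.

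For sufficiency, take a continuous surjection $f:2^\kappa\to K$. Regard the open set $O=\{(x,x'):f(x)\ne f(x')\}$ as a subset of $(2\times2)^\kappa$. Proposition~\ref{prop:blocks}(1), with $\theta=\kappa$, gives $M$ with $|M|<\kappa$ and $O_\kappa=\pi_M^{-1}(\pi_M(O))$. The set $U=\{x:(x,x)\in O_\kappa\}$ is open and depends only on the coordinates in $M$. If $x\in U$, then $f$ is nonconstant on $[x\res A]$ whenever $|A|<\kappa$. If $x\notin U$, then $f$ is constant on $[x\res M]$.

Suppose that a fibre $f^{-1}(y)$ misses $U$. Then it depends only on $M$, so its complement is a union of at most $|M|+\aleph_0$ compact sets. The same is true of $K\setminus\{y\}$, and by compactness $y$ has character less than $\kappa$. This contradiction shows that $f(U)=K$.

Write $U=\bigcup_{\xi<\kappa}C_\xi$ with basic cylinders $C_\xi$. Let $L_\xi$ consist of the lexicographically least points of the nonempty fibres of $f\res C_\xi$; these points exist by compactness. The set $C_\xi\setminus L_\xi$ is the union over $\alpha<\kappa$ of the compact sets
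\[
 \{x\in C_\xi:\exists x'\in C_\xi\ \
   f(x')=f(x),\ x'\res\alpha=x\res\alpha,\ x'(\alpha)<x(\alpha)\}.
\]
Hence $S=\bigcup_{\xi<\kappa}\bigl(L_\xi\setminus\bigcup_{\eta<\xi}f^{-1}(f(C_\eta))\bigr)$ is a $\kappa$-Borel transversal for $f\res U$.

By Corollary~\ref{cor:range} there is a condensation $q:P\to U$. Define
\[
 \psi:P\times2^{\kappa\setminus M}\to U,\qquad
 \psi(p,z)=(q(p)\res M)\cup z.
\]
The closed set $F=\{(p,z):z\subseteq q(p)\}$ is a transversal for $\psi$, so $F\cap\psi^{-1}(S)$ is a $\kappa$-Borel transversal for $f\circ\psi$. Identify the domain with $P$ by pairing its binary coordinates bijectively with its $\N$-coordinates and using $\N\times2\cong\N$. The image under $\psi$ of a cylinder on fewer than $\kappa$ coordinates contains some $[x\res A]$ with $x\in U$ and $|A|<\kappa$. Thus $f\circ\psi$ is $\kappa$-nonconstant, and Theorem~\ref{thm:criterion} applies.
\end{proof}

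\section{The first exceptional cardinal}\label{sec:cardinals}

Let $\kappa_0$ be the least infinite cardinal outside $\M$. By Corollary~\ref{cor:range}, the analogue of \'Sliwa's theorem holds at an uncountable $\kappa$ exactly when $\kappa<\kappa_0$. If $\kappa_0$ does not exist, it holds at every uncountable cardinal. The facts about $\M$ in this section follow by standard arguments and are included to locate this threshold.

\begin{proposition}\label{prop:tree}
If $\kappa_0$ exists, then it is weakly inaccessible and there is no $\kappa_0$-Aronszajn tree.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:M}, $\kappa_0$ is an uncountable regular limit cardinal. Suppose that $T$ is a $\kappa_0$-Aronszajn tree. Let $T_{\le\alpha}$ be the discrete space of nodes of height at most $\alpha$. It has cardinality less than $\kappa_0$, so $\prod_{\alpha<\kappa_0}T_{\le\alpha}$ embeds as a closed subspace of $\N^{\kappa_0}$. For $t\in T$, let $x_t(\alpha)$ be $t$ if $t\in T_{\le\alpha}$, and the predecessor of $t$ at level $\alpha$ otherwise. These are $\kappa_0$ distinct points, so they have an accumulation point $x$.

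If $x(\alpha)$ had height less than $\alpha$, only one $x_t$ would agree with $x$ at $\alpha$. Hence $x(\alpha)$ has height $\alpha$ for every $\alpha$. Any two values of $x$ are values of a single $x_t$ and are therefore comparable. They form a cofinal branch, a contradiction.
\end{proof}

\begin{corollary}\label{cor:GCH}
Assume GCH and let $\kappa$ be uncountable. Then $\N^\kappa$ condenses onto every nonempty $G_\delta$-subset of $2^\kappa$ if and only if there is no weakly compact cardinal $\mu\le\kappa$.
\end{corollary}
\begin{proof}
If $\mu$ is weakly compact, then every open cover of $\N^\mu$ has a subcover of cardinality less than $\mu$, so $\mu\notin\M$; see \cite{Lipparini} and \cite[Corollary 8.13]{Sliwa}. Under GCH, a weakly inaccessible cardinal with the tree property is weakly compact. Apply Proposition~\ref{prop:tree} and Corollary~\ref{cor:range}.
\end{proof}

By a theorem of Silver (see \cite{Mitchell}), a regular uncountable cardinal with the tree property is weakly compact in $L$. Thus the failure of the analogue of \'Sliwa's theorem at some uncountable cardinal is equiconsistent with the existence of a weakly compact cardinal.

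\begin{remark}
If there is a weakly compact cardinal, the two answers in Corollary~\ref{cor:range} differ. Let $\lambda$ be the least one and let $\kappa=2^\lambda$. Condition (3) fails at $\kappa$. Nevertheless $\kappa\in\M$, by the following classical argument; compare \cite{Juhasz,Mrowka}. Since $\lambda$ carries no free countably complete ultrafilter, evaluation at all $\N$-valued functions embeds the discrete space $D=\lambda+1$ as a closed subspace of $\N^\kappa$. For $x,y\in\{0,1\}^\lambda$, let $\Delta(x,y)\in D$ be the first coordinate where they differ, with $\Delta(x,x)=\lambda$. The graph of $x\mapsto(\Delta(x,y))_y$ is closed in $\{0,1\}^\lambda\times D^\kappa$, because each $\Delta(\cdot,y)$ has closed level sets. The value $\lambda$ at coordinate $x$ isolates the point over $x$, so the graph is discrete. Hence $\N^\kappa$ condenses onto the punctured cube of weight $\kappa$, but not onto every nonempty open subset of the cube.
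\end{remark}

\section{Open problems}

Theorem~\ref{thm:main} does not extend as stated to all Borel sets: a singleton satisfies (2) and (3) but not (1). For general targets, Theorem~\ref{thm:criterion} gives a criterion in terms of maps, and we have not found an intrinsic one. The following questions remain.

\begin{problem}
Let $\kappa\in\M$ be uncountable, and let $B\subseteq2^\kappa$ be a $\kappa$-Borel set that is a continuous image of $\N^\kappa$ and is covered by subspaces homeomorphic to $2^\kappa$. Must $\N^\kappa$ condense onto $B$?
\end{problem}

\begin{problem}
For singular $\kappa$, onto which dyadic compacta does $\N^\kappa$ condense?
\end{problem}

\end{document}
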